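\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\ii}{\iota}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[An explicit bounded representative]
{An Explicit Bounded Representative of a Critical Sobolev Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $\ell$-form $v$ on $\R^n$ with coefficients in $\dot W^{n/p,p}$,
where $1\le\ell\le n-1$ and $1<p<\infty$.  A theorem of Dai, Deng, Shi, Wu and
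Yang provides a bounded form $u$ in the same space, with $du=dv$ and with both
norms controlled by the norm of $v$.  We give a short proof by writing $u$
down:
\[
 u=\sum_{j\in\Z}\Bigl(v_j-\frac1\ell\,d(\ii_{X_j}v_j)\Bigr),
 \qquad X_j=-4^{-j}\nabla\log w_j.
\]
Here $v_j$ is a Littlewood--Paley piece of $v$, and $w_j$ is the energy
density of $v$ smoothed at scale $2^{-j}$.  At every point the series is
dominated by a telescoping one.  The only outside tools are the
Littlewood--Paley description of the norm and the classical maximal
inequalities.  The same proof covers the critical Triebel--Lizorkin and Besov
spaces with $1<p,q<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A function in $\dot W^{n/p,p}(\R^n)$ need not be bounded.  For $p=n$, Bourgain
and Brezis \cite{BB03,BB07} discovered that a differential form with such
coefficients can be made bounded by adding a closed form, and they raised the
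question for the other critical exponents \cite[Open Problem~2]{BB07}.  Their
approximation scheme was extended to $p>n-\ell$, where $\ell$ is the degree of
the form, in \cite{BMR13,BRWY19}.  Working on the dual side, Maz'ya
\cite{Mazya10} treated vector fields with $p=2$, and Ars\'enio treated all
degrees, first for a sequence of exponents tending to $1$ \cite{Arsenio26a}
and later for $1<p\le2$ \cite{Arsenio26b}.  The statement for all exponents is
due to Dai, Deng, Shi, Wu and Yang \cite[Theorem~1.1]{DDSWY26}.

\begin{theorem}[Bounded representatives]\label{thm:main}
For $n\ge2$, $1\le\ell\le n-1$ and $1<p<\infty$ there is a constant
$C=C(n,\ell,p)$ with the following property.  Given
$v\in\dot W^{n/p,p}(\R^n;\Lambda^\ell)$, one can find
$u\in(\dot W^{n/p,p}\cap L^\infty)(\R^n;\Lambda^\ell)$ such that
\begin{equation}\label{eq:main}
 du=dv,\qquad
 \max\bigl\{\norm u_{\dot W^{n/p,p}},\norm u_{L^\infty}\bigr\}
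 \le C\norm v_{\dot W^{n/p,p}}.
\end{equation}
Consequently $d[\dot W^{n/p,p}\Lambda^\ell]$ and
$d[(\dot W^{n/p,p}\cap L^\infty)\Lambda^\ell]$ coincide, and their quotient
norms are equivalent.
\end{theorem}

The proof in \cite{DDSWY26} extends Stolyarov's Maz'ya--$\Phi$ inequality
\cite{Stolyarov24} to vector-valued inputs, deduces an $L^1$ estimate for the
Riesz potential and the Hodge projection, closes that estimate by density, and
applies the Hahn--Banach theorem.  Long and Zou \cite{LongZou26} have since
found another approach to $\Phi$-inequalities with vector-valued inputs.  The
proof given here is direct.  It uses no $\Phi$-inequality, Hodge projection,
duality, decomposition into cubes, or iteration.

Let $v_j$ be the Littlewood--Paley pieces of $v$, and put
\begin{equation}\label{eq:g}
 s=\frac np,\qquad
 g=\Bigl(\sum_{j\in\Z}4^{js}|v_j|^2\Bigr)^{1/2},\qquad
 d\mu=g^p\,dy.
\end{equation}
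Thus $\mu$ is a finite measure, of mass comparable to
$\norm v_{\dot W^{s,p}}^p$.  We assume throughout that $v\ne0$, so that
$\mu\ne0$.  Define
\begin{equation}\label{eq:fields}
 w_j(x)=\int_{\R^n}\frac{d\mu(y)}{\sqrt{1+4^j|x-y|^2}},\qquad
 X_j=-4^{-j}\nabla\log w_j.
\end{equation}
With $\ii$ denoting contraction, the representative is
\begin{equation}\label{eq:u}
 u=\sum_{j\in\Z}u_j,\qquad u_j=v_j-\frac1\ell\,d(\ii_{X_j}v_j).
\end{equation}
It depends nonlinearly on $v$ through $\mu$.  Some nonlinearity is unavoidable
already for the divergence equation \cite[Proposition~2]{BB03}.  The heart of
the proof is the pointwise inequality
\begin{equation}\label{eq:key}
 |u_j|\lesssim m_j^{1/p}-m_{j+1}^{1/p},
 \qquad\text{where}\quad
 m_j(x)=\int_{\R^n}\frac{d\mu(y)}{1+2^j|x-y|}.
\end{equation}

The argument has three parts.  Section~\ref{sec:reduction} shows that $u_j$ is
small wherever $X_j$ is close to $0$ and $\nabla X_j$ is close to the
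identity.  Section~\ref{sec:mass} shows that $|v_j|\lesssim m_j^{1/p}$, and
that $X_j$ has these two properties up to the relative loss of mass
$(m_j-m_{j+1})/m_j$.  Section~\ref{sec:sum} multiplies the two bounds to get
\eqref{eq:key} and sums over $j$.

Several ingredients have precedents.  Slowly varying majorants of the pieces
$v_j$ are central to the construction of Bourgain and Brezis.  The linear
primitive $\ell^{-1}\ii_xa$ of a constant form $a$ comes from the Poincar\'e
lemma, and localized polynomial primitives were used for $L^1$ estimates by
Bousquet and Van Schaftingen \cite{BVS14}.  The algebraic identity behind this
primitive, \eqref{eq:degree} below, also gives the spherical mean
$(\ell/n)\Id$ of the Hodge projection on which \cite{Arsenio26a,DDSWY26} rely.
The principle that a measure's deviation from a point mass is paid for by a
telescoping quantity appears in Stolyarov's work \cite{Stolyarov24}.  The
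summation closest to ours is the point-centered one of Long and Zou
\cite[Section~2.3]{LongZou26}.  In those two papers the measure is the
variation of an $L^1$ source, whereas here it is the Sobolev energy of $v$.
The Sobolev bound for \eqref{eq:u} is the standard argument for symbols of
type $(1,1)$; see Meyer \cite{Meyer81}.  What appears to be new is the formula
\eqref{eq:fields}--\eqref{eq:u} and the inequality \eqref{eq:key}.  For
different explicit constructions of bounded solutions of the divergence
equation with $L^n$ data, see \cite{CDT24}.

\section{Notation and critical spaces}\label{sec:notation}

Forms carry the Euclidean norm and matrices the operator norm.  We write
$\nabla^kh$ for the array of all derivatives of $h$ of order $k$.  Implicit
constants may depend on $n$, $\ell$, the exponents, and the order of a
derivative, but never on $v$, on the scale, or on the point.

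Let $e_1,\dots,e_n$ be the standard basis.  The operator
$dx_i\wedge\ii_{e_i}$ fixes the basic form $dx_I$ if $i\in I$ and annihilates
it otherwise.  Hence
\begin{equation}\label{eq:degree}
 \sum_{i=1}^n dx_i\wedge\ii_{e_i}a=\ell a,\qquad a\in\Lambda^\ell.
\end{equation}

As in \cite{DDSWY26}, $\dot W^{s,p}$ is the homogeneous Bessel-potential
space, normed by $\norm{|D|^sh}_{L^p}$ and realized in the space
$\cS_\infty'$ of tempered distributions modulo polynomials.  For a space $Z$
of forms, the quotient norm of $dv\in d[Z]$ is $\inf\{\norm u_Z:du=dv\}$.

Fix a real radial $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ with
$\sum_j\varphi(2^{-j}\xi)=1$ for $\xi\ne0$.  Set $\Delta_j=\varphi(2^{-j}D)$
and $v_j=\Delta_jv$.  Each $v_j$ is smooth, and $v=\sum_jv_j$ in
$\cS_\infty'$.  Let $\cM h$ be the Hardy--Littlewood maximal function of
$|h|$.  The proof of Theorem~\ref{thm:main} quotes three classical facts.

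\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.4em]
\item\label{fact:LP}
For $1<p<\infty$, an element $h\in\cS_\infty'$ belongs to $\dot W^{s,p}$ if
and only if $(\sum_j4^{js}|\Delta_jh|^2)^{1/2}\in L^p$, and the $L^p$ norm of
this function is equivalent to $\norm h_{\dot W^{s,p}}$.  That is,
$\dot W^{s,p}=\dot F^s_{p,2}$ \cite[Chapter~5]{Triebel83}.
\item\label{fact:max}
If $K$ is a Schwartz function, then
$|2^{jn}K(2^j\cdot)*h|\le C_K\,\cM h$ for all $j\in\Z$
\cite[Chapter~III, \S2]{Stein70}.
\item\label{fact:FS}
For $1<p,q<\infty$ one has
$\norm{(\cM h_j)_j}_{L^p(\ell^q)}\lesssim\norm{(h_j)_j}_{L^p(\ell^q)}$
\cite{FS71}.
\end{enumerate}

\section{Reduction to a choice of vector fields}\label{sec:reduction}

If $a$ is a constant $\ell$-form and $X(x)=x-x_0$, then
$a=\ell^{-1}d(\ii_Xa)$.  The first lemma measures the error in this identity
for general $a$ and $X$.

\begin{lemma}[Exact correction]\label{lem:correction}
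Let $a$ be a smooth $\ell$-form, $\ell\ge1$, and let $X$ be a smooth vector
field.  Then, pointwise,
\begin{equation}\label{eq:correction}
 \Bigl|a-\frac1\ell\,d(\ii_Xa)\Bigr|
 \lesssim|\Id-\nabla X|\,|a|+|X|\,|\nabla a|.
\end{equation}
\end{lemma}

\begin{proof}
We have $d=\sum_idx_i\wedge\partial_i$ and
$\partial_i(\ii_Xa)=\ii_{\partial_iX}a+\ii_X\partial_ia$.  Together with
\eqref{eq:degree}, this gives
\[
 \ell a-d(\ii_Xa)
 =\sum_{i=1}^ndx_i\wedge
 \bigl(\ii_{e_i-\partial_iX}a-\ii_X\partial_ia\bigr).\qedhere
\]
\end{proof}

This motivates \eqref{eq:fields}.  If $\mu$ were a point mass at $x_0$, we
would have $X_j(x)=(x-x_0)/(1+4^j|x-x_0|^2)$, and every $u_j$ would vanish at
$x_0$.  So the correction is designed to work best where the energy of $v$
concentrates.

\section{The local mass estimates}\label{sec:mass}

In this section we abbreviate
\[
 \rho(z)=\frac1{1+|z|},\qquad
 \omega(z)=\frac1{\sqrt{1+|z|^2}},\qquad z=2^j(x-y),
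\]
so that $m_j(x)=\int\rho(z)\,d\mu(y)$ and $w_j(x)=\int\omega(z)\,d\mu(y)$.
Since $0<\rho(2z)\le\rho(z)\le\omega(z)\le1$,
\begin{equation}\label{eq:monotone}
 0<m_{j+1}\le m_j\le w_j\le\norm g_{L^p}^p.
\end{equation}
The critical relation $sp=n$ enters through the next lemma.

\begin{lemma}[Size of a dyadic piece]\label{lem:piece}
For every $k\ge0$ and $j\in\Z$,
\begin{equation}\label{eq:piece}
 2^{-jk}|\nabla^kv_j|\lesssim\min\bigl\{\cM v_j,\;m_j^{1/p}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a Schwartz function $\kappa$ with $\widehat\kappa=1$ on $\supp\varphi$,
and let $K=\partial^\gamma\kappa$ with $|\gamma|=k$.  Differentiating
$v_j=2^{jn}\kappa(2^j\cdot)*v_j$ gives
\[
 2^{-jk}\partial^\gamma v_j(x)=2^{jn}\int K(z)\,v_j(y)\,dy.
\]
The first bound is now \ref{fact:max}.  For the second, use
$|v_j|\le2^{-jn/p}g$ and H\"older's inequality, with $p'=p/(p-1)$:
\begin{align*}
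 2^{-jk}|\partial^\gamma v_j(x)|
 &\le2^{jn/p'}\int|K(z)|\rho(z)^{-1/p}\cdot\rho(z)^{1/p}g(y)\,dy\\
 &\le\norm{K\rho^{-1/p}}_{L^{p'}}\,m_j(x)^{1/p}.
\end{align*}
The factor $2^{jn/p'}$ has been absorbed by the change of variables from $y$
to $z$, and the last norm is finite because $K$ decays rapidly.
\end{proof}

\begin{lemma}[The correcting fields]\label{lem:fields}
The fields $X_j$ are smooth and satisfy
\begin{align}
 |\nabla^kX_j|&\lesssim2^{j(k-1)}\qquad(k\ge0),\label{eq:X-smooth}\\
 2^j|X_j|+|\Id-\nabla X_j|&\le24\,\delta_j,
 \qquad\text{where}\quad\delta_j=\frac{m_j-m_{j+1}}{m_j}.\label{eq:X-small}
\end{align}
\end{lemma}

\begin{proof}
Since $|\nabla^k\omega|\lesssim\omega\le1$ for each $k$, we may differentiate
under the integral sign and obtain $|\nabla^kw_j|\lesssim2^{jk}w_j$.  A
derivative of $\log w_j$ of order $k+1$ is a linear combination of products of
quotients $\partial^\gamma w_j/w_j$ whose orders add up to $k+1$.  It is
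therefore $O(2^{j(k+1)})$, which proves \eqref{eq:X-smooth}.

Written out, the first two derivatives of $\log w_j$ give
\begin{equation}\label{eq:X-explicit}
\begin{aligned}
 2^jX_j&=-\frac1{w_j}\int\nabla\omega(z)\,d\mu(y),\\
 \Id-\nabla X_j
 &=\frac1{w_j}\int(\omega\Id+\nabla^2\omega)(z)\,d\mu(y)
   -4^jX_j\otimes X_j.
\end{aligned}
\end{equation}
Both integrands vanish at $z=0$.  Indeed,
\[
 \nabla\omega=-\omega^3z,\qquad
 \omega\Id+\nabla^2\omega=\omega^3|z|^2\Id+3\omega^5\,z\otimes z.
\]
As $\omega\le1$ and $|z|\omega\le1$, their norms are at most $|z|\omega^2$ and
$4|z|\omega^2$, respectively.  Now $|z|\omega^2\le\omega$, and also
\[
 |z|\omega^2=\frac{|z|}{1+|z|^2}
 \le\frac{4|z|}{(1+|z|)(1+2|z|)}
 =4\bigl(\rho(z)-\rho(2z)\bigr).
\]
Integrating these two bounds and using $w_j\ge m_j$, we get
\[
 \frac1{w_j}\int|z|\,\omega(z)^2\,d\mu(y)\le\min\{1,4\delta_j\}.
\]
By \eqref{eq:X-explicit}, it follows first that
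$2^j|X_j|\le\min\{1,4\delta_j\}$, and then that
$|\Id-\nabla X_j|\le16\delta_j+(2^j|X_j|)^2\le20\delta_j$.
\end{proof}

\section{Summation and bounded representatives}\label{sec:sum}

\begin{proposition}[Uniform bound]\label{prop:bounded}
Inequality \eqref{eq:key} holds, and
$\sum_j|u_j(x)|\lesssim\norm g_{L^p}$ for every $x\in\R^n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:correction} with $a=v_j$ and $X=X_j$.  By
\eqref{eq:piece} and \eqref{eq:X-small},
\[
 |u_j|\lesssim\bigl(|\Id-\nabla X_j|+2^j|X_j|\bigr)m_j^{1/p}
 \lesssim m_j^{1/p-1}(m_j-m_{j+1}).
\]
Since $t^{1/p-1}$ decreases in $t$, the last expression is at most
\[
 \int_{m_{j+1}}^{m_j}t^{1/p-1}\,dt=p\bigl(m_j^{1/p}-m_{j+1}^{1/p}\bigr).
\]
This is \eqref{eq:key}.  The sum of these differences over $j$ telescopes, and
$0<m_j^{1/p}\le\norm g_{L^p}$ by \eqref{eq:monotone}.
\end{proof}

Thus the series \eqref{eq:u} converges at every point, with uniformly bounded
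partial sums, and $\norm u_{L^\infty}\lesssim\norm g_{L^p}$.

\begin{proposition}[Sobolev bound]\label{prop:sobolev}
The form $u$ belongs to $\dot W^{s,p}$, and
$\norm u_{\dot W^{s,p}}\lesssim\norm g_{L^p}$.
\end{proposition}

\begin{proof}
The Leibniz rule, \eqref{eq:piece} and \eqref{eq:X-smooth} give
\[
 |\nabla^ku_j|
 \lesssim|\nabla^kv_j|+\sum_{b=0}^{k+1}|\nabla^{k+1-b}X_j|\,|\nabla^bv_j|
 \lesssim2^{jk}\cM v_j.
\]
Taking $k=0$ and using \ref{fact:max}, we find
$|\Delta_iu_j|\lesssim\cM\cM v_j$ for all $i\in\Z$.  We may also write
$\Delta_i=2^{-2ni}\psi(2^{-i}D)|D|^{2n}$, where
$\psi=|\xi|^{-2n}\varphi\in C_c^\infty$ and $|D|^{2n}$ is a differential
operator of order $2n$.  Taking $k=2n$ then yields
$|\Delta_iu_j|\lesssim2^{2n(j-i)}\cM\cM v_j$.  By dominated convergence
$\Delta_iu=\sum_j\Delta_iu_j$, so
\begin{equation}\label{eq:almost-diagonal}
 |\Delta_iu|\lesssim\sum_j\min\{1,2^{2n(j-i)}\}\,\cM\cM v_j.
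\end{equation}
Because $0<s<n$, this implies
\[
 2^{is}|\Delta_iu|\lesssim\sum_j2^{-s|i-j|}\,\cM\cM(2^{js}v_j).
\]
Young's inequality in $\ell^2(\Z)$ and two applications of \ref{fact:FS} give
\[
 \norm{(2^{is}\Delta_iu)_i}_{L^p(\ell^2)}
 \lesssim\norm{(2^{js}v_j)_j}_{L^p(\ell^2)}=\norm g_{L^p}.
\]
We conclude by \ref{fact:LP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $v=0$, take $u=0$.  Otherwise define $u$ by \eqref{eq:u}.  Since
$\norm g_{L^p}\lesssim\norm v_{\dot W^{s,p}}$ by \ref{fact:LP},
Propositions~\ref{prop:bounded} and~\ref{prop:sobolev} give the estimate in
\eqref{eq:main}.  The series for $u$ converges boundedly, hence in the sense
of tempered distributions, and $du_j=dv_j$ because $d^2=0$.  Therefore
\[
 du=\sum_jdu_j=\sum_jdv_j=dv\qquad\text{in }\cS_\infty'.
\]
It follows that the two images under $d$ coincide.  One inequality between the
quotient norms is trivial.  For the other, apply \eqref{eq:main} to every
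primitive in $\dot W^{s,p}$ of a given exact form and take the infimum.
\end{proof}

The form $u$ is moreover continuous.  Indeed, the continuous functions $m_j$
tend monotonically to $0$ as $j\to+\infty$ and to $\norm g_{L^p}^p$ as
$j\to-\infty$.  By Dini's theorem and \eqref{eq:key}, the series \eqref{eq:u}
converges locally uniformly.

\section{A consequence}\label{sec:consequence}

The spaces $\dot F^s_{p,q}$ and $\dot B^s_{p,q}$ are defined by measuring
$(2^{js}v_j)_j$ in $L^p(\ell^q)$ and in $\ell^q(L^p)$, respectively.  Bounded
representatives were obtained in $\dot F^{n/p}_{p,q}$ for $p>n-\ell$
\cite{BRWY19} and for $1<p\le q\le2$ \cite{Arsenio26b}, and in
$\dot B^{n/p}_{p,q}$ for $1\le q\le p\le2$ \cite{Arsenio26b}.  The
construction above needs no relation between the parameters.

\begin{corollary}[Triebel--Lizorkin and Besov scales]\label{cor:scales}
For all $1<p,q<\infty$, Theorem~\ref{thm:main} remains true, with
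$C=C(n,\ell,p,q)$, when $\dot W^{n/p,p}$ is replaced by $\dot F^{n/p}_{p,q}$
or by $\dot B^{n/p}_{p,q}$.
\end{corollary}

\begin{proof}
For $\dot F^{n/p}_{p,q}$, replace the $\ell^2$ norm by the $\ell^q$ norm in
\eqref{eq:g} and in the last step of the proof of
Proposition~\ref{prop:sobolev}.  The inequality $|v_j|\le2^{-jn/p}g$ still
holds, and nothing else changes.

For $\dot B^{n/p}_{p,q}$, let $r=\max\{p,q\}$.  Bernstein's inequality
$2^{jn/r}\norm{v_j}_{L^r}\lesssim2^{jn/p}\norm{v_j}_{L^p}$ and the inclusion
$\ell^q\subset\ell^r$ show that
$\norm v_{\dot F^{n/r}_{r,r}}\lesssim\norm v_{\dot B^{n/p}_{p,q}}$.  Construct
$u$ in the space $\dot F^{n/r}_{r,r}$.  Then $du=dv$, the required $L^\infty$
bound holds, and so does \eqref{eq:almost-diagonal}.  Taking $L^p$ norms there
and using the boundedness of $\cM$ on $L^p$, we obtain, with $s=n/p$,
\[
 2^{is}\norm{\Delta_iu}_{L^p}
 \lesssim\sum_j2^{-s|i-j|}\,2^{js}\norm{v_j}_{L^p}.
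\]
Young's inequality in $\ell^q(\Z)$ finishes the proof.
\end{proof}

\end{document}
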